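\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\oO}{\overline{\Omega}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}
\title[Higher essential normality of quotient submodules]{Higher essential normality of quotient submodules over strongly pseudoconvex finite manifolds}
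\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 47A13; Secondary 46H25; 47B10; 47B35; 32T15.}
\keywords{Hilbert module; Essential normality; Antisymmetric sum; Generalized Toeplitz operator; Weyl algebra.}

\begin{abstract}
We study the critical Schatten exponent $p_l$ of the antisymmetric sums of length $l$ on the Bergman-Sobolev quotient submodule of an $n$-dimensional subvariety that is smooth on, and transversal to, a strongly pseudoconvex boundary. We prove that $p_l=O(l^{-1-1/n})$, in place of the known order $1/l$, and that the new order is optimal for generic Sobolev exponents. We find $p_l$ exactly for $l\leq n+1$, and for all $l$ in the case of curves, apart from finitely many Sobolev exponents for each $l$. In particular, the bound $n/(l+1)$ stated by Ding fails for $2\leq l<n$ and is never sharp for $l>n$. The ambient manifold is arbitrary. We also prove the bound $O(l^{-1-1/n})$ for all graded quotient submodules over the unit ball, with no restriction on the singularities.
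\end{abstract}
\maketitle

\section{Introduction}
Arveson \cite{Arv05} and Douglas \cite{Dou06} conjectured that the commutators on the quotient submodule of an $n$-dimensional variety belong to the Schatten class $\cL^p$ for every $p>n$. For varieties that are smooth on the boundary and transversal to it, this was proved in various settings by Engli\v{s} and Eschmeier \cite{EE15}, Wang and Xia \cite{WX19}, and Ding \cite{Din24}. The homogeneous conjecture was recently settled by Bruce and Dor-On \cite{BD26} and by Ding, Fang and Tang \cite{DFT26a}, who also treated general polynomial submodules \cite{DFT26b}.

The commutator is the first of the antisymmetric sums
$$[X_1,\dots,X_k]=\sum_{\sigma\in S_k}\sgn(\sigma)X_{\sigma(1)}\cdots X_{\sigma(k)}$$
of Helton and Howe \cite{HH75}. Wang and Xia \cite{WX23} asked about the trace class membership of these sums on quotient submodules. Ding \cite[Theorem 1.4]{Din24} answered their question on strongly pseudoconvex finite manifolds with Property (S), a condition requiring the ambient manifold to be a modification of a Stein manifold at finitely many points. That theorem states that the sums of $2l$ operators lie in $\cL^p$ for $p>n$ if $l=1$, and for $p>n/(l+1)$ if $l\geq2$. (All our comments concern the May 2024 version of \cite{Din24}.)

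Our aim is to find how the exponent really depends on $l$. A strongly pseudoconvex finite manifold $(W,\Omega)$ consists of a connected complex manifold $W$, of dimension $d$, and a strongly pseudoconvex domain $\Omega\Subset W$ with smooth boundary. Let $\cO(\oO)$ be the algebra of functions holomorphic near $\oO$. For $s\in\R$, the Bergman-Sobolev space $\cO^s(\oO)$ is its closure in the Sobolev space of order $s$.

\begin{defi}
A norm on $\cO^s(\oO)$ is \emph{admissible} if $\|f\|^2=\langle\Lambda f,f\rangle_{L^2(\partial\Omega)}$ for a positive invertible elliptic generalized Toeplitz operator $\Lambda$ of order $2s-1$.
\end{defi}

The canonical norms of \cite[Section 3]{Din24} are admissible. So are the weighted Bergman norms ($s<1/2$), the Hardy norm ($s=1/2$), and the norm of the space $H_\nu$ on $\B^d$ with kernel $(1-\langle z,z'\rangle)^{-\nu}$, where $\nu=d+1-2s>0$. The space $H_1$ is the Drury-Arveson space.

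For an analytic subvariety $V$ of a neighborhood of $\oO$, let $M_V\subset\cO^s(\oO)$ consist of the functions vanishing on $V\cap\Omega$, and let $(V\cap\Omega)^+$ be the union of the noncompact irreducible components of $V\cap\Omega$. For $f\in\cO(\oO)$, let $S_f$ be the compression to $M_V^\perp$ of multiplication by $f$. We write $T\in\cL^{p,\infty}$ if the singular values satisfy $s_j(T)=O(j^{-1/p})$.

\begin{defi}
Following \cite{Din24}, a quotient submodule is \emph{$(p;l)$-essentially normal} if
$$A_l(f;g):=[S_{f_1},S_{g_1}^*,\dots,S_{f_l},S_{g_l}^*]\in\cL^p$$
for all $f_j,g_j\in\cO(\oO)$. The infimum of such $p>0$ is the \emph{critical exponent} $p_l$.
\end{defi}

\begin{defi}
Give the monomial $z^\alpha w^j$, where $(z,w)\in\C^{n-1}\times\C$, the \emph{weight} $|\alpha|+2j$. List the weights of all nonconstant monomials as $\delta_1\leq\delta_2\leq\cdots$, and put
$$\kappa(n,l)=\delta_1+\dots+\delta_l .$$
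\end{defi}

Thus $\kappa(n,l)=l$ for $l<n$, $\kappa(n,n)=n+1$, $\kappa(n,n+1)=n+3$ for $n\geq2$, and $\kappa(1,l)=l(l+1)$. Always $\kappa(n,l)\geq2l-n+1$. The number of monomials of weight at most $k$ is asymptotic to $k^n/(2\cdot n!)$, so
\begin{equation}\label{kap}
\kappa(n,l)\sim\frac{n}{n+1}\,(2\cdot n!)^{1/n}\,l^{1+1/n}\qquad(l\to\infty).
\end{equation}

\begin{thm}\label{main}
Let $(W,\Omega)$ be any strongly pseudoconvex finite manifold of dimension $d$. Let $V$ be an analytic subvariety of a neighborhood of $\oO$ that is smooth on $\partial\Omega$ and transversal to $\partial\Omega$, with $n=\dim_\C(V\cap\Omega)^+\geq1$. Give $\cO^s(\oO)$ an admissible norm and put $\lambda=d-2s$. There are finite sets $E(n,l)$ of algebraic numbers, depending only on $n$ and $l$, such that the following hold for $M_V^\perp$ and every $l\geq1$.

(1) Every $A_l(f;g)$ belongs to $\cL^{n/\kappa(n,l),\infty}$. It is of trace class if $l\geq n$, and has trace zero if $l>n$.

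(2) If $\lambda\notin E(n,l)$, then
$$\frac{n}{3(n+1)\,l^{1+1/n}}\ \leq\ p_l\ \leq\ \frac{n}{\kappa(n,l)} .$$
If $n\geq2$, then $p_l\geq\frac{n}{3(n-1)}\,l^{-1-1/(n-1)}$ for every $\lambda$.

(3) In each of the following cases, $M_V^\perp$ is $(p;l)$-essentially normal if and only if $p>n/\kappa(n,l)$:
\begin{enumerate}
\item[(a)] $l<n$;
\item[(b)] $l=n$ and $\lambda\neq(n-1)/2$;
\item[(c)] $l=n+1$ and $n\geq2$;
\item[(d)] $n=1$, $l$ is arbitrary, and $\lambda\notin E(1,l)$.
\end{enumerate}

(4) If $l=n$ and $\lambda=(n-1)/2$, or if $l=n+2$ and $n\geq3$, then (1) holds with $\kappa(n,l)+1$ in place of $\kappa(n,l)$.
\end{thm}

When $(V\cap\Omega)^+$ is empty, $M_V^\perp$ is finite dimensional. Otherwise, (1) improves the exponent $n/(l+1)$ of \cite{Din24} for every $l>n$, by a factor of order $l^{1/n}$. For $2\leq l<n$, part (3)(a) shows that the exponent $n/(l+1)$ is incorrect and has to be replaced by $n/l$. The trace class assertions of \cite{Din24} are unaffected.

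By \eqref{kap}, the two bounds in (2) differ asymptotically by a factor less than $9$, whatever $n$ is. They hold for all $l$ at once when $s$ is transcendental. For fixed $n$ and $l$, they hold for the Bergman and Hardy spaces in all large dimensions $d$. We do not determine the exact value of $p_l$ when $n\geq2$ and $l\geq n+2$. Part (4) shows that the natural guess $p_l=n/\kappa(n,l)$ is false in general, even for generic $s$.

\begin{cor}\label{corA}
Let $\Omega\subset\C^d$ be a bounded smooth strongly pseudoconvex domain, and let $V$ be as above, with $1\leq n<d$. For the Hardy space and all weighted Bergman spaces,
$$p_l=\frac nl\quad(l<n),\qquad p_n=\frac n{n+1},\qquad p_{n+1}=\frac n{n+3}\quad(n\geq2).$$
\end{cor}

Indeed, here $\lambda\geq d-1>(n-1)/2$. For curves we get $p_1=1/2$, which sharpens the $1$-essential normality found in \cite{WX23}.

For graded submodules we can also drop the smoothness assumption. Let $J\subset\C[z]^r=\C[z_1,\dots,z_d]^r$ be a graded submodule of infinite codimension, and let $I$ be the annihilator of $\C[z]^r/J$. Let $n$ and $e$ be the Krull dimension and the multiplicity of $\C[z]/I$. List the degrees of a homogeneous basis of $\C[z]/I$ as $0=\epsilon_0<\epsilon_1\leq\epsilon_2\leq\cdots$, and put
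$$\kappa_I(l)=\epsilon_1+\dots+\epsilon_l\sim\frac n{n+1}\Big(\frac{n!}e\Big)^{1/n}l^{1+1/n}.$$

\begin{thm}\label{hom}
For all $\nu>0$, $l\geq1$ and $f_j,g_j\in\cO(\overline{\B^d})$, the operator $A_l(f;g)$ on $(H_\nu\otimes\C^r)\ominus\overline J$ belongs to $\cL^{n/\kappa_I(l),\infty}$.
\end{thm}

The proof uses the commutator estimate of \cite{BD26,DFT26a}. Combined with H\"older's inequality, that estimate alone gives only the exponent $n/l$.

The reduction to generalized Toeplitz operators follows \cite{EE15} and \cite{Din24}. We then expand these operators at a boundary point with the parabolic weights familiar from \cite{Bou74,FS74}. Antisymmetry forces different $f_j$ to contribute different monomials, and this produces $\kappa(n,l)$. The same principle produces Wronskians from standard identities of differential operators \cite{Dzh14}. The lower bounds require nonvanishing results in an explicit graded algebra. We obtain the main one by isolating a single path in a signed sum, in the spirit of the staircase argument for matrices \cite{AL50}; see \cite{DY14} for other path expansions in the Weyl algebra.

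Section 2 recalls the facts we use. Section 3 passes to the boundary of the subvariety and constructs the local model. Theorem \ref{main} is proved in Section 4, and Theorem \ref{hom} in Section 5.

\section{Preliminaries}
\subsection{Antisymmetric sums}
If $X_1,\dots,X_l$ commute and $Y_1,\dots,Y_l$ commute, then \cite[Proposition 1.1]{HH75}
\begin{equation}\label{det}
[X_1,Y_1,\dots,X_l,Y_l]=\sum_{\sigma,\tau\in S_l}\sgn(\sigma\tau)\,[X_{\sigma(1)},Y_{\tau(1)}]\cdots[X_{\sigma(l)},Y_{\tau(l)}].
\end{equation}
This expression is multilinear and alternating in the $X_i$ and in the $Y_j$, and is unchanged when scalars are added to them. It equals $(-1)^l\,l!\Det([Y_i,X_j])$, where $\Det$ is the usual determinant expansion with each product averaged over all orders of its factors.

\subsection{Generalized Toeplitz operators}
Let $D$ be a relatively compact smooth strongly pseudoconvex domain in a complex manifold of dimension $n$, and let $Y=\partial D$. Let $\Pi$ be the Szeg\"o projection onto the Hardy space $H^2(Y)$, and let $\Sigma\subset T^*Y$ be the symplectic cone of positive multiples of the contact form. Boundary values identify $\cO^s(\overline D)$ with the closure of $\cO(\overline D)|_Y$ in the Sobolev space of order $s-1/2$.

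A generalized Toeplitz operator is an operator $T_P=\Pi P\Pi$ with $P$ classical pseudodifferential. For holomorphic $f,g$ and smooth $\varphi$ we have
\begin{equation}\label{toe}
T_{\bar g\varphi f}=T_{\bar g}T_\varphi T_f .
\end{equation}
The following facts are due to Boutet de Monvel and Guillemin; see \cite[Section 1]{Bou79}, \cite{BG81} and the summary in \cite[Section 2]{EE15}.

\begin{enumerate}
\item[(P1)] Generalized Toeplitz operators are closed under products and adjoints. An operator $T$ of order $r$ has a principal symbol $\sigma_T$, homogeneous of degree $r$ on $\Sigma$. Symbols multiply, and $T$ has order $r-1$ if $\sigma_T=0$. The operator $T_\varphi$ has order $0$ and symbol $\varphi$.
\item[(P2)] Elliptic operators have parametrices. Real powers of a positive invertible elliptic operator are elliptic generalized Toeplitz operators of the corresponding orders.
\item[(P3)] If $T$ is positive, invertible and elliptic of order $-k<0$, then $j^{k/n}s_j(T)\to\big((2\pi)^{-n}\mathrm{vol}\{\sigma_T\geq1\}\big)^{k/n}$.
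\item[(P4)] For $y\in Y$, a homogeneous symplectic map identifies a conic neighborhood of the ray of $\Sigma$ over $y$ with a conic neighborhood of $(x,\xi)=(0,e_n)$ in $T^*\R^n$. There is a linear multiplicative map from generalized Toeplitz operators to formal classical symbols on this neighborhood, with the product
\begin{equation}\label{leib}
p\,\#\,q=\sum_\alpha\frac{(-i)^{|\alpha|}}{\alpha!}\,\partial_\xi^\alpha p\;\partial_x^\alpha q .
\end{equation}
It respects orders and principal symbols, and it sends $T_\varphi$ to $0$ near the ray if $\varphi=0$ near $y$.
\end{enumerate}

Let $\cL^0=\bigcap_{p>0}\cL^p$. This ideal contains the smoothing operators.

\begin{lem}\label{weyl}
A generalized Toeplitz operator $T$ of order $-k<0$ belongs to $\cL^{n/k,\infty}$. If its symbol of degree $-k$ is not identically zero, then $T\notin\cL^{n/k}$.
\end{lem}

\begin{proof}
Take $L$ positive, invertible and elliptic of order $-2k$. Since $TL^{-1/2}$ is bounded, (P3) gives the first assertion. For $\varepsilon>0$ we have $s_{2j}(T^*T+\varepsilon L)\leq s_j(T)^2+\varepsilon s_j(L)$. By (P3), the limit of $j^{2k/n}s_{2j}(T^*T+\varepsilon L)$ has a positive lower bound independent of $\varepsilon$. Taking $\varepsilon$ small gives $\liminf j^{k/n}s_j(T)>0$.
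\end{proof}

\section{Properties of restriction operators and the local model}
\subsection{Restriction to the boundary of the subvariety}
After shrinking $W$, the singular locus of $V$ is a compact subset of $\Omega$. Embedded desingularization \cite{AHV18} gives a proper modification of $W$, biholomorphic outside that locus, under which the strict transform of $V$ is smooth. Pullback is bijective on holomorphic functions and does not change $\partial\Omega$. It therefore preserves $\cO(\oO)$, the space $\cO^s(\oO)$ with its admissible norm, and $M_V$.

So we may assume that $V$ is smooth. Then $V\cap\Omega$ is a finite disjoint union of compact connected manifolds and of strongly pseudoconvex domains $D_i\subset V$. Put $Y_i=\partial D_i$ and $n_i=\dim_\C D_i$, so that $n=\max n_i$. Let $R_i$ be restriction from $\partial\Omega$ to $Y_i$.

By \cite[Proposition 2]{EE15}, which is stated for an arbitrary ambient manifold, $(R_i\Pi)T(R_i\Pi)^*$ is an elliptic generalized Toeplitz operator of order $t+d-n_i$ on $Y_i$ whenever $T$ is one of order $t$ on $\partial\Omega$. Put
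$$B_{ij}=(R_i\Pi)\Lambda^{-1}(R_j\Pi)^*.$$
Then $B_{ii}\geq0$ is elliptic of order
\begin{equation}\label{ord}
r_i=\lambda-(n_i-1).
\end{equation}
For $i\neq j$ the operator $B_{ij}$ is smoothing, since its kernel is the restriction to $Y_i\times Y_j$ of the kernel of $\Lambda^{-1}\Pi$, which is smooth off the diagonal. Let $B_i$ be $B_{ii}$ plus the smoothing projection onto $\Ker B_{ii}$. It is positive and invertible.

\begin{prop}\label{red}
For each $p>0$, the operator $A_l(f;g)$ belongs to $\cL^p$, respectively $\cL^{p,\infty}$, if and only if all the operators $B_i^{-1/2}A^{(i)}B_i^{1/2}$ do, where
\begin{equation}\label{Ai}
A^{(i)}=[T_{f_1},B_iT_{\bar g_1}B_i^{-1},\dots,T_{f_l},B_iT_{\bar g_l}B_i^{-1}]\quad\text{on }H^2(Y_i).
\end{equation}
\end{prop}

\begin{proof}
Write $\equiv$ for equality modulo $\cL^0$. The map
$$K=(B_i^{-1/2}R_i)_i:\cO^s(\oO)\to\bigoplus_iH^2(Y_i)$$
satisfies $KK^*=(B_i^{-1/2}B_{ij}B_j^{-1/2})\equiv1$. In the polar decomposition $K=(KK^*)^{1/2}\Theta$ we thus have $\Theta\equiv K$. Also $KM_f=\widetilde T_fK$, where $M_f$ is multiplication by $f$ and $\widetilde T_f=\bigoplus_iB_i^{-1/2}T_fB_i^{1/2}$. Hence $\Theta M_f\Theta^*\equiv\widetilde T_f$.

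The kernel of $K$ consists of the functions vanishing on all the $D_i$. It contains $M_V$ with finite codimension, because holomorphic functions are constant on each compact component. So $\Theta^*\Theta$ differs by a finite rank operator from the projection onto $M_V^\perp$, and $\Theta S_f\Theta^*\equiv\widetilde T_f$. Taking adjoints and products gives
$$\Theta A_l(f;g)\Theta^*\equiv\bigoplus_iB_i^{-1/2}A^{(i)}B_i^{1/2},$$
and the assertion follows.
\end{proof}

Conjugation by $B_i^{1/2}$ preserves orders and principal symbols. By Lemma \ref{weyl}, it remains to study the order of $A^{(i)}$.

\subsection{The local model}
Until the final proof in Section 4 we work on one component. We drop the index $i$ from $D_i,Y_i,B_i,A^{(i)},n_i,r_i$, and put $m=n-1$.

Fix $y\in Y$ and apply (P4). Put $u=1/\xi_n$ and $\eta_j=\xi_j/\xi_n$ for $j\leq m$. The full symbol of an operator $T$ of order $0$ has the form $\sum_{k\geq0}u^kp_k(x,\eta)$. Its Taylor series at $x=0$, $\eta=0$ lies in $\C[[x,\eta,u]]$. Give $x_j,\eta_j$ ($j\leq m$) weight $1$, and give $x_n,u$ weight $2$. Since
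$$\partial_{\xi_j}=u\partial_{\eta_j}\quad(j\leq m),\qquad\partial_{\xi_n}=-u(u\partial_u+\eta\cdot\partial_\eta),$$
the product \eqref{leib} adds weights. Let $\fE=\bigoplus_k\fE_k$ be the graded algebra $(\C[x,\eta,u],\#)$.

We write $[T]_k\in\fE_k$ for the part of weight $k$ of the series of $T$, and $\wt T$ for the least $k$ with $[T]_k\neq0$. Then $\wt(TT')\geq\wt T+\wt T'$, and the lowest parts multiply in $\fE$. Moreover,
\begin{equation}\label{wo}
T\text{ of order }-k\quad\Longrightarrow\quad\wt T\geq2k\ \text{ and }\ [T]_{2k}=\sigma_T(0,e_n)\,u^k .
\end{equation}

By strong pseudoconvexity, $V$ has holomorphic coordinates $(z_1,\dots,z_m,w)$ centered at $y$ in which $Y$ is given by
\begin{equation}\label{nf}
w+\bar w=|z|^2+(\text{terms of weight}\geq3).
\end{equation}
Here a smooth function has weight at least $k$ if all monomials of its Taylor series in $z,\bar z,w,\bar w$ do. Only the $2$-jets of the coordinates matter. The Remmert reduction of a slight enlargement of $\Omega$ is Stein and is biholomorphic near $\partial\Omega$ \cite{Gra62}, so we may take $z_j,w\in\cO(\oO)$.

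The part $[T]_1$ is the differential of $\sigma_T$ along the contact plane $\{dx_n=0\}$. Hence $\wt T_{z_j},\wt T_{\bar z_j}\geq1$ and $\wt T_w,\wt T_{\bar w}\geq2$. Put
$$a_j=[T_{z_j}]_1,\qquad b_j=[T_{\bar z_j}]_1,\qquad c=[T_w]_2,\qquad c'=[T_{\bar w}]_2 .$$
Near $y$, a smooth function $\varphi$ is its Taylor polynomial plus a sum of terms $\bar g\psi f$, where $\psi$ is smooth and $f,g$ are holomorphic monomials of arbitrarily large total degree. By \eqref{toe}, the series of $T_\varphi$ is therefore obtained from the Taylor series of $\varphi$ by substituting $T_{\bar z_j},T_{\bar w}$ on the left and $T_{z_j},T_w$ on the right. In particular, $\wt T_\varphi\geq k$ if $\varphi$ has weight at least $k$, and \eqref{nf} gives
\begin{equation}\label{cc}
c+c'=\sum_jb_ja_j .
\end{equation}

\begin{lem}\label{model}
(1) There is a nonzero multiple $U$ of $u$ such that $\fE$ is the algebra with generators $a_j,b_j,c,U$ and relations
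\begin{equation}\label{rel}
[b_i,a_j]=\delta_{ij}U,\qquad[b_j,c]=Ub_j,\qquad[U,c]=U^2,
\end{equation}
all other pairs of generators commuting. The monomials $a^\alpha b^\beta c^jU^k$ form a basis.

(2) The lowest parts of $BT_{\bar z_j}B^{-1}$ and $BT_{\bar w}B^{-1}$ are $b_j$ and
$$c_\lambda:=-c+\sum_ja_jb_j+\lambda U .$$
\end{lem}

\begin{proof}
(1) The elements $a_j,c$ commute, and so do $b_j,c'$. The $a_j,b_j$ form a basis of $\fE_1$. By \eqref{leib}, $u$ commutes with $\fE_1$, the bracket $\fE_1\times\fE_1\to\C u$ is nondegenerate, and $[u,x_n]=iu^2$. Since $dw\neq0$ on $T_yY$, the coefficient of $x_n$ in $c$ is nonzero. Thus $[U,c]=U^2$ for a unique nonzero multiple $U$ of $u$.

Write $[b_i,a_j]=h_{ij}U$, so that $h$ is invertible. From \eqref{cc} we get $[b_j,c]=\sum_ih_{ji}b_iU$. The Jacobi identity now gives
$$h_{jk}U^2=[[b_j,a_k],c]=[[b_j,c],a_k]=(h^2)_{jk}U^2 .$$
So $h$ is the identity, which proves \eqref{rel}. Modulo $u$, the elements $a,b,c$ are polynomial coordinates in $(x,\eta)$, and $\#$ differs from the commutative product by terms with higher powers of $u$. Hence the stated monomials form a basis of each $\fE_k$. The relations reduce any word to these monomials, so they are defining relations.

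(2) For $T$ of order $0$, the operator $BTB^{-1}-T=[B,T]B^{-1}$ has order $-1$ and symbol $-i\{\sigma_B,\sigma_T\}/\sigma_B$. It has weight at least $2$, which settles the case $T=T_{\bar z_j}$.

For $T=T_{\bar w}$, the differential of $\sigma_T$ at $(0,e_n)$ is a multiple of $dx_n$. At that point $\partial_{\xi_n}\sigma_B=r\sigma_B$ by homogeneity. So the correction of weight $2$ is $r$ times its value for the symbol $\xi_n$, and that value is $U^{-1}[c',U]=U$. Finally, $c'+rU=c_\lambda$ by \eqref{cc} and \eqref{ord}.
\end{proof}

For tuples $f,g$ of $l$ monomials in $(z,w)$, define
$$\cA_\lambda(f;g)=[f_1(a,c),g_1(b,c_\lambda),\dots,f_l(a,c),g_l(b,c_\lambda)]\in\fE .$$
Its coefficients in the basis of Lemma \ref{model} are polynomials in $\lambda$ with integer coefficients, and they depend only on $n,f,g$. The \emph{total weight} of $(f;g)$ is the sum of the weights of its $2l$ monomials.

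\begin{cor}\label{crit}
If $\cA_\lambda(f;g)\neq0$ for monomials of total weight at most $2\omega$, then the corresponding operator $B^{-1/2}AB^{1/2}$ is not in $\cL^{n/\omega}$.
\end{cor}

\begin{proof}
By Lemma \ref{model}, $\cA_\lambda(f;g)$ is the lowest part of $A$, so $\wt A\leq2\omega$. The order of $A$ is negative by \eqref{det}. By \eqref{wo} and (P1), $A$ has a nonzero principal symbol of some degree $-k$ with $1\leq k\leq\omega$. Apply Lemma \ref{weyl}.
\end{proof}

\section{The Proof of Theorem \ref{main}}
We first bound the order of $A$ from above. We then prove that suitable elements $\cA_\lambda(f;g)$ are nonzero, and finally establish the cancellations in part (4). Call a tuple of $l$ distinct nonconstant monomials \emph{minimal} if its weights add up to $\kappa=\kappa(n,l)$.

\begin{prop}\label{up}
For all $f_j,g_j\in\cO(\oO)$, the operator $A$ has order $-\kappa$. At each $y\in Y$, the part $[A]_{2\kappa}$ is a linear combination of the values of $\cA_\lambda$ on pairs of minimal tuples.
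\end{prop}

\begin{proof}
Fix $y$. We may subtract constants, so assume $f_j(y)=g_j(y)=0$. Fewer than $j$ nonconstant monomials have weight less than $\delta_j$. Hence the vectors $t\in\C^l$ for which $\sum_it_if_i$ has weight at least $\delta_j$ form a subspace of dimension at least $l-j+1$.

Choose independent vectors in these subspaces for $j=l,l-1,\dots,1$ in turn. This change of basis multiplies $A$ by a nonzero constant, so we may assume that $f_j$ has weight at least $\delta_j$. The same applies to $g_j$. Expanding in Taylor series and using Lemma \ref{model}, we obtain $\wt A\geq2\kappa$ and the stated form of $[A]_{2\kappa}$.

If $A$ has order $-k$ with $k<\kappa$, then \eqref{wo} shows that its symbol vanishes over $y$. Since $y$ is arbitrary, $A$ has order $-k-1$. Induction on $k$ finishes the proof.
\end{proof}

For the lower bounds we start in the Weyl algebra of $\C^N$, generated by the $x_i$ and the $\partial_i$. For polynomials $f_1,\dots,f_l$ and vectors $\xi_1,\dots,\xi_l\in\C^N$, put
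\begin{equation}\label{psi}
\Psi_f(\xi)=\sum_{\tau\in S_l}\sgn(\tau)\det\big(f_i(x^\tau_k)-f_i(0)\big)_{i,k=1}^l,
\end{equation}
where $x_k^\tau=\xi_{\tau(1)}+\dots+\xi_{\tau(k)}$. On polynomials,
$$([f,e^{\xi\cdot\partial}]h)(x)=(f(x)-f(x+\xi))\,h(x+\xi).$$
Insert this in \eqref{det}, apply the result to the function $1$, and evaluate at $0$. After column operations in the determinants, we get
\begin{equation}\label{gen}
\Psi_f(\xi)=(-1)^l\sum_{\beta_1,\dots,\beta_l}\big([f_1,\partial^{\beta_1},\dots,f_l,\partial^{\beta_l}]1\big)(0)\prod_j\frac{\xi_j^{\beta_j}}{\beta_j!}.
\end{equation}

\begin{lem}\label{path}
For all $N,l\geq1$ there are multi-indices $\alpha_j,\beta_j\in\mathbb N^N$ such that $\sum_j\alpha_j=\sum_j\beta_j$, every entry of every $\alpha_j$ is at most $3l^{1/N}$, and
$$[x^{\alpha_1},\partial^{\beta_1},\dots,x^{\alpha_l},\partial^{\beta_l}]\neq0 .$$
\end{lem}

\begin{proof}
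Let $q=\lfloor l^{1/N}\rfloor+1$, so that $q^N>l$, and put $\phi(x)=\sum_ix_iq^{i-1}$. Consider the zigzag ordering
$$(h_0,h_1,\dots,h_l)=(0,l,1,l-1,2,\dots)$$
of $\{0,\dots,l\}$. Let $v_k\in\{0,\dots,q-1\}^N$ be the vector of digits with $\phi(v_k)=h_k$, and put $\xi_k=v_k-v_{k-1}$. Then $|\phi(\xi_k)|=l+1-k$.

All the points $v_i+\xi_k$ lie in the grid $\Gamma=\{1-q,\dots,2q-2\}^N$. For $1\leq i\leq l$, let $f_i$ be the Lagrange polynomial equal to $1$ at $v_i$ and to $0$ on the rest of $\Gamma$. It has degree $3(q-1)\leq3l^{1/N}$ in each variable, and $f_i(0)=0$.

Suppose that $\tau$ gives a nonzero determinant in \eqref{psi}, and put $x_0^\tau=v_0=0$. If $x^\tau_{k-1}$ is one of the $v_i$, then $x^\tau_k\in\Gamma$. The $k$th column is nonzero, so $x_k^\tau\in\{v_1,\dots,v_l\}$. By induction this holds for all $k$. The columns are distinct, so the path $\phi(x_0^\tau),\dots,\phi(x_l^\tau)$ visits each of $0,\dots,l$ exactly once.

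Suppose that $\tau(j)=j$ for $j<k$. Then $h_{k-1}$ and the unvisited points fill an integer interval of length $l+1-k$, with $h_{k-1}$ at one end. The unused step $\phi(\xi_k)$ must join the two ends. Since $h_{k-1}$ is not visited again, this is the next step, and $\tau(k)=k$.

Hence only the identity contributes, and $\Psi_f(\xi)=1$. By multilinearity, $\Psi_{(x^{\alpha_1},\dots,x^{\alpha_l})}\not\equiv0$ for some monomials $x^{\alpha_i}$ occurring in $f_i$. By \eqref{psi}, each monomial $\prod_j\xi_j^{\beta_j}$ of this polynomial has $\sum\beta_j=\sum\alpha_j$. Now use \eqref{gen}.
\end{proof}

\begin{prop}\label{generic}
(1) There are monomials $f,g$ of total weight at most $6(n+1)l^{1+1/n}$ for which $\cA_\lambda(f;g)$ is not identically zero in $\lambda$.

(2) If $m\geq1$, there are monomials $f,g$ of total weight at most $6m\,l^{1+1/m}$ for which $\cA_\lambda(f;g)\neq0$ for every $\lambda$.
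\end{prop}

\begin{proof}
(1) We degenerate the model to the Weyl algebra in $n$ variables. For $\varepsilon>0$, the differential operators in $(z,t)$
$$a_j=z_j,\qquad U=(1+\varepsilon t)^{-1},\qquad b_j=U\partial_{z_j},\qquad c=\varepsilon^{-1}\partial_t$$
satisfy \eqref{rel}. With $\lambda=\varepsilon^{-2}$ we have
$$\varepsilon(c_\lambda-\lambda)=-\partial_t-tU+\varepsilon U\,z\cdot\partial_z .$$
Put $X=(a,\varepsilon c)$ and $Y=(b,\varepsilon(c_\lambda-\lambda))$. The coefficients of these operators are regular at $\varepsilon=0$, where $X=(z,\partial_t)$ and $Y=(\partial_z,-\partial_t-t)$. These limits satisfy $[Y_i,X_j]=\delta_{ij}$. They give a faithful representation of the Weyl algebra, since that algebra is simple.

Take $\alpha_j,\beta_j$ from Lemma \ref{path} with $N=n$. Then $[X^{\alpha_1},Y^{\beta_1},\dots,X^{\alpha_l},Y^{\beta_l}]$ is nonzero at $\varepsilon=0$, and hence for small $\varepsilon>0$. Expand the powers of $c_\lambda-\lambda$. We find that $\cA_\lambda(f;g)\neq0$, where $f_j=(z,w)^{\alpha_j}$ and $g_j$ is a monomial dividing $(z,w)^{\beta_j}$. Each $f_j$ has weight at most $3(n+1)l^{1/n}$. Since $\sum\alpha_j=\sum\beta_j$, the bound on the total weight follows.

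(2) The subalgebra generated by $a,b,U$ maps onto the Weyl algebra in $m$ variables by
\begin{equation}\label{flat}
a_j\mapsto z_j,\qquad b_j\mapsto\partial_j,\qquad U\mapsto1 .
\end{equation}
Apply Lemma \ref{path} with $N=m$.
\end{proof}

\begin{prop}\label{exact}
There is a minimal tuple $f$ with $\cA_\lambda(f;f)\neq0$ in each of these cases: (a) $l<n$; (b) $l=n$ and $\lambda\neq m/2$; (c) $l=n+1$ and $n\geq2$; (d) $n=1$ and $\lambda=1$.
\end{prop}

\begin{proof}
(a) For $f=(z_1,\dots,z_l)$ we have $\cA_\lambda(f;f)=l!\,(-U)^l$.

For (b) and (c), all the commutators involved lie in the subalgebra generated by $a,b,U$. The images of $[\text{row},\text{column}]$ under \eqref{flat} are
$$\begin{array}{c|ccc}
&a_j&a_1^2&c\\\hline
b_i&\delta_{ij}&2\delta_{i1}z_1&\partial_i\\
b_1^2&2\delta_{1j}\partial_1&4z_1\partial_1+2&2\partial_1^2\\
c_\lambda&z_j&2z_1^2&z\cdot\partial+\lambda
\end{array}$$

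(b) For $f=(z_1,\dots,z_m,w)$, the symmetrized determinant is
$$z\cdot\partial+\lambda-\tfrac12\sum_j(z_j\partial_j+\partial_jz_j)=\lambda-\frac m2 .$$

(c) Take $f=(z_1,\dots,z_m,z_1^2,w)$. For $j\geq2$, the entries $z_j$ and $\partial_j$ occur together in the determinant and commute with the other factors of their term. As in (b), their only effect is to replace the corner entry by $z_1\partial_1+\lambda'$, where $\lambda'=\lambda-(m-1)/2$. Dropping the index $1$, we are left with
$$4\Det\begin{pmatrix}1&z&\partial\\ \partial&z\partial+\frac12&\partial^2\\ z&z^2&z\partial+\lambda'\end{pmatrix}.$$
Apply this determinant to $1$ and evaluate at $0$. Its six terms, in lexicographic order of the permutations, give
$$\frac{\lambda'}2-1-\frac{3\lambda'+1}6+\frac23+\frac23-\frac5{12}=-\frac14\neq0 .$$

(d) Represent $\fE$ on $\C[x]$ by $c=-x$ and $(Uh)(x)=\int_0^xh$. Then $c_1=x+U=\partial\,x\,U$. For polynomials $F,G$ it follows that $G(c_1)=\partial\,G\,U=G+G'U$, and so
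$$[F(x),G(c_1)]=G'\,[F,U]=G'\,U\,F'\,U .$$
Take $f=(w,w^2,\dots,w^l)$. By \eqref{det}, the value of $\cA_1(f;f)1$ at $x=1$ is
$$\pm(l!)^2\int\det(x_k^{\,i-1})_{i,k\leq l}\;\det(y_k^{\,i-1})_{i,k\leq l},$$
where the integral is over $1=y_1>x_1>y_2>\dots>x_l>y_{l+1}>0$. The two Vandermonde determinants have the same sign there, so the integral is positive.
\end{proof}

\begin{prop}\label{canc}
Suppose that $l=n$ and $\lambda=m/2$, or that $l=n+2$ and $n\geq3$. Then $\cA_\lambda(f;g)=0$ for all minimal tuples $f,g$.
\end{prop}

\begin{proof}
First let $l$ be arbitrary and $f,g$ minimal. Every real $\lambda$ occurs for $\Omega=\B^n$ and $V=\C^n$. So Proposition \ref{up} and \eqref{wo} show that $\cA_\lambda(f;g)=P(\lambda)U^\kappa$ for a polynomial $P$.

By \eqref{rel}, there is a linear anti-automorphism of $\fE$ that fixes $a_j,b_j,c$ and sends $U$ to $-U$. It sends $c_\lambda$ to $c_{m-\lambda}$. Applying it to \eqref{det} gives
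\begin{equation}\label{par}
P(m-\lambda)=(-1)^{l+\kappa}P(\lambda).
\end{equation}
In the two cases of the proposition, $\kappa$ equals $n+1$ and $n+5$ respectively. Thus $l+\kappa$ is odd and $P(m/2)=0$. This settles the first case.

In the second case it suffices to show that $P$ is constant. A minimal tuple consists of $z_1,\dots,z_m$ and three monomials of weight $2$. The parameter enters the commutators only through the term $\lambda U^2$ of $[c_\lambda,c]$, and $U$ commutes with all of them. So $P$ is constant unless both tuples contain $w$. If they do, then $P'(\lambda)U^\kappa$ is a multiple of $U^2\cA_\lambda(f^\circ;g^\circ)$, where $f^\circ,g^\circ$ are the minimal tuples obtained by deleting $w$. The image of $\cA_\lambda(f^\circ;g^\circ)$ under \eqref{flat} is a scalar, by the first paragraph. By \eqref{gen}, it is enough to prove that $\Psi_{f^\circ}=0$.

The polynomial $\Psi_{f^\circ}$ is alternating in $\xi_1,\dots,\xi_{m+2}\in\C^m$, is homogeneous of degree $m+4$, and vanishes when some $\xi_j=0$. Hence it is a linear combination of determinants $\det(h_i(\xi_j))$ with $h=(z_1,\dots,z_m,q_1,q_2)$ and $q_1,q_2$ quadratic forms. These determinants span an irreducible $GL_m$-module, namely a twist of $\bigwedge^2\mathrm{Sym}^2\C^m$.

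This module does not vanish identically on the subspace $\sum_j\xi_j=0$. Indeed, take $q_i=z_i^2$, $\xi_j=e_j$ for $j\leq m$, $\xi_{m+1}=2e_2$ and $\xi_{m+2}=-2e_2-\sum_je_j$; the determinant is $-4$. So restriction to this subspace is injective on the module. But $\Psi_{f^\circ}$ vanishes there, because the last column in \eqref{psi} is zero. Hence $\Psi_{f^\circ}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We return to the notation $n=\max n_i$.

(1) By Proposition \ref{up}, $A^{(i)}$ has order $-\kappa(n_i,l)$. Adding variables cannot increase $\kappa$, so $n_i/\kappa(n_i,l)\leq n/\kappa(n,l)$. Lemma \ref{weyl} and Proposition \ref{red} give the weak Schatten estimate. For $l\geq n$ we have $\kappa(n,l)>n$, so $A_l(f;g)\in\cL^1$.

Let $l>n$, and call the $2l$ operators $X_1,\dots,X_{2l}$. Let $\widehat A_k$ be their antisymmetric sum with $X_k$ omitted. Expanding along the first and along the last factor gives
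$$A_l(f;g)=\tfrac12\sum_k(-1)^{k-1}[X_k,\widehat A_k].$$
Each $\widehat A_k$ is a sum of bounded operators times antisymmetric sums of $2l-2$ of the $X_j$. Such a sum is $\pm A_{l-1}$ if it has equally many operators of the two types. Otherwise it is zero, since every word then has two adjacent commuting factors. So $\widehat A_k\in\cL^1$, and the trace of $A_l(f;g)$ vanishes.

(2) and (3). Choose a coefficient of the element in Proposition \ref{generic}(1) that is a nonzero polynomial in $\lambda$, and let $E(n,l)$ be its set of roots. For $n=1$, add the roots of such a coefficient of the element in Proposition \ref{exact}(d). Now apply Corollary \ref{crit} and Proposition \ref{red} to a component of dimension $n$. Proposition \ref{generic} gives (2), and Proposition \ref{exact} gives (3).

(4) On the components of dimension $n$, Propositions \ref{up} and \ref{canc} give $[A^{(i)}]_{2\kappa}=0$ at every point. By \eqref{wo} and (P1), $A^{(i)}$ has order $-\kappa-1$. On the other components, $n_i/\kappa(n_i,l)\leq(n-1)/\kappa\leq n/(\kappa+1)$.
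\end{proof}

\section{Applications to graded submodules}
In this section we apply the counting argument of Proposition \ref{up} to singular varieties. The symbolic calculus is replaced by bounds on iterated commutators, as in Beals' characterization of pseudodifferential operators \cite{Bea77}.

\subsection{Regularity of the quotient projection}
Let $\mathcal F$ be the Fock space of $\C^r$-valued entire functions on $\C^d$, normalized by $\|z^\alpha\|^2=\alpha!$. Then $z_i^*=\partial_i$. Let $\mathcal N=\sum z_i\partial_i$, and let $\cS$ be the space of vectors whose homogeneous parts decrease rapidly in norm. All operators below preserve $\cS$. An \emph{iterated commutator} always means one with the operators $z_i,\partial_i$.

Rescaling each degree identifies $H_\nu\otimes\C^r$ unitarily with $\mathcal F$. This preserves $J$ and turns multiplication by $z_i$ into
$$Z_i=z_i\,\gamma(\mathcal N),\qquad\gamma(k)=(k+\nu)^{-1/2}.$$
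Let $P$ be the projection onto $\overline J$ and $Q=1-P$, so that $S_f=Qf(Z)Q$.

\begin{thm}[{\cite{BD26}, \cite[Theorem A]{DFT26a}}]\label{AD}
Each $Pz_iQ$ is bounded on $\mathcal F$. Equivalently, in the Drury-Arveson norm its restriction to degree $k$ has norm $O(k^{-1/2})$.
\end{thm}

\begin{lem}\label{smooth}
All iterated commutators of $Q$ are bounded.
\end{lem}

\begin{proof}
For $a\in\C^d$ consider the unitary operator $W_ah(z)=e^{a\cdot z-|a|^2/2}h(z-\bar a)$, and put $P_a=W_aPW_a^*$. The group $t\mapsto W_{ta}$ has generator $a\cdot z-\bar a\cdot\partial$. By Theorem \ref{AD}, $[P,z_i]=Pz_iQ$ and its adjoint are bounded. So $a\mapsto P_a$ is Lipschitz in norm.

For $p\in J$ write $p_a=p(\cdot-\bar a)$. The closure in $\mathcal F$ of a polynomial submodule contains the products of its elements with exponentials of linear forms, by Taylor approximation. It follows that the $p_a$ form a dense subspace of $\Ran P_a$.

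For small $a$, the space $\Ran P_a$ is the graph of an operator $G_a:\Ran P\to\Ran Q$ that is Lipschitz in $a$. From $G_aPp_a=Qp_a$ we obtain
$$(G_a-G_{a'})Pp_{a'}=(Q-G_aP)(p_a-p_{a'}).$$
Since $p_a$ is a polynomial in $\bar a$, the function $G_ah$ is complex differentiable in $\bar a$ at $a'$ when $h=Pp_{a'}$. These vectors are dense in $\Ran P$, so the Lipschitz bound extends this to all $h$. Thus $G_a$ is strongly antiholomorphic, and hence antiholomorphic in norm.

The projection $P_a$ onto the graph of $G_a$ is therefore real analytic in norm near $0$. The iterated commutators of $P$ are linear combinations of its derivatives at $0$.
\end{proof}

\subsection{Localization at coherent states}
Call a family $(v_a)_{|a|\geq1}$ in $\cS$ \emph{localized} if every fixed word in the operators $z_i-\bar a_i$ and $\partial_i-a_i$ maps it to a bounded family. The coherent states $e_a\otimes\eta$, with $e_a=W_a1$ and $\eta\in\C^r$, are localized.

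Call a family of operators \emph{tame} if it preserves localized families. By the Leibniz rule, this holds if the family and each of its iterated commutators map localized families to bounded ones. In particular, $Q$ is tame. Put $\zeta=\bar a/|a|$.

\begin{lem}\label{tame}
Let $f\in\cO(\overline{\B^d})$ and $k\geq1$. Then all iterated commutators of $f(Z)$ are bounded. If $F_a$ is $f$ minus its Taylor polynomial of degree less than $k$ at $\zeta$, then $|a|^kF_a(Z)$ and $|a|^kF_a(Z)^*$ are tame.
\end{lem}

\begin{proof}
The identity
$$\mathcal N-|a|^2=(z-\bar a)\cdot(\partial-a)+a\cdot(z-\bar a)+\bar a\cdot(\partial-a)$$
shows that $(\mathcal N-|a|^2)/|a|$ is tame. Hence $\varphi_a(\mathcal N)$ maps localized families to bounded ones whenever
$$|\varphi_a(j)|\leq C\big(1+\big|j-|a|^2\big|/|a|\big)^C .$$
This bound holds for $|a|\gamma(j)$ and for $|a|^2(\gamma(j)-|a|^{-1})$, as one sees by treating $j\geq|a|^2/2$ and $j<|a|^2/2$ separately. Therefore
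$$|a|(Z_i^*-\bar\zeta_i)=|a|\gamma(\mathcal N)(\partial_i-a_i)+\bar\zeta_i|a|^2\big(\gamma(\mathcal N)-|a|^{-1}\big)$$
maps localized families to bounded ones. The same argument applies to $|a|(Z_i-\zeta_i)$, because $Z_i=\gamma(\max(\mathcal N-1,0))\,z_i$.

We have $\varphi(\mathcal N)z_j=z_j\varphi(\mathcal N+1)$ and $\partial_j\varphi(\mathcal N)=\varphi(\mathcal N+1)\partial_j$. By induction, a $t$-fold iterated commutator $X$ of $Z_i$ or $Z_i^*$ is a sum of terms $z^\alpha\varphi(\mathcal N)\partial^\beta$, where $\varphi$ is a finite difference of $\gamma$ of size $O(j^{-(|\alpha|+|\beta|+t)/2})$. For $t\geq1$ the operator $X\gamma(\mathcal N)^{-1}$ is thus bounded, so $|a|X$ maps localized families to bounded ones. It follows that $|a|(Z_i-\zeta_i)$ and its adjoint are tame.

Let $h$ be holomorphic near the closed ball of radius $\rho>1$. The Cauchy-Szeg\"o formula gives
$$h(Z)=\int_{\partial\B^d}h(\rho\xi)\,\big(1-\rho^{-1}\bar\xi\cdot Z\big)^{-d}\,d\sigma(\xi).$$
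Each $\bar\xi\cdot Z$ is unitarily equivalent to $Z_1$, which has spectral radius at most $1$. By the resolvent identity, each iterated commutator of $h(Z)$ is bounded by a constant times $\sup_{|z|=\rho}|h|$. This proves the first assertion.

Finally, Taylor's formula gives $F_a=\sum_{|\alpha|=k}(z-\zeta)^\alpha h_{\alpha,\zeta}$, where the $h_{\alpha,\zeta}$ are holomorphic and uniformly bounded on a fixed ball of radius greater than $1$. So $|a|^kF_a(Z)$ and its adjoint are sums of products of tame families.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hom}]
Write $\kappa=\kappa_I(l)$, and extend $A=A_l(f;g)$ by zero on $\Ran P$. Modulo $I+\C$, the polynomials of degree less than $\epsilon_j$ span a space of dimension less than $j$. Fix $a$ with $|a|\geq1$. Consider the $t\in\C^l$ for which the Taylor polynomial of $\sum_it_if_i$ of degree less than $\epsilon_j$ at $\zeta$ lies in $I+\C$. They form a subspace of dimension at least $l-j+1$.

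Choose orthonormal vectors in these subspaces for $j=l,\dots,1$ in turn, and do the same for the $g_i$. These changes of basis multiply $A$ by a constant of modulus one. We have $S_p=0$ for $p\in I$, and constants do not affect $A$. So the $j$th function of each new tuple may be replaced by its Taylor remainder of order $\epsilon_j$. The coefficients of the changes of basis are bounded, and Lemmas \ref{smooth} and \ref{tame} show that $|a|^{2\kappa}A$ is tame.

Since $\langle(z-\bar a)^\alpha v,e_b\otimes\eta'\rangle=(\bar b-\bar a)^\alpha\langle v,e_b\otimes\eta'\rangle$, we obtain, for unit vectors $\eta,\eta'$,
$$|\langle A(e_a\otimes\eta),e_b\otimes\eta'\rangle|\leq C(1+|a|)^{-2\kappa}(1+|a-b|)^{-2d-1}.$$
This also holds for $|a|\leq1$, because all iterated commutators of $A$ are bounded. The coherent state resolution of the identity and Schur's test now give
$$\|Av\|^2\leq C\int_{\C^d}(1+|a|)^{-4\kappa}|v(a)|^2e^{-|a|^2}\,da\leq C'\|(1+\mathcal N)^{-\kappa}v\|^2,$$
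where the last step is a computation in polar coordinates.

Thus $A$ has norm $O(k^{-\kappa})$ on the part of $\Ran Q$ of degree greater than $k$. The remaining part of $\Ran Q$ has dimension $O(k^n)$, by Hilbert's theorem. Hence $s_j(A)=O(j^{-\kappa/n})$.
\end{proof}

\end{document}
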